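\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\1{\mathbf 1}
\DeclareMathOperator{\dens}{dens}
\def\Past{\mathsf{Past}}
\def\Route{\mathsf{Route}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Invariant random partitions of Cayley graphs\\ into infinitely many infinite connected parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Cayley graph has an invariant random partition into infinitely many infinite connected parts, each adjacent to finitely many others, if and only if it has invariant random connected sets of arbitrarily small density. This answers a question of Benjamini and Timár. Such partitions exist for all infinite Kazhdan groups and for all finitely generated amenable groups that are not virtually cyclic.
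\end{abstract}

\section{Introduction}

The subject of this paper is a question of Benjamini and Timár (Section 6 of \cite{BT}). Let $G$ be a Cayley graph of an infinite, finitely generated group $\Gamma$, with vertex set $V$ and identity $o$. A random object on $G$ is {\it invariant} if its law is preserved by the left translations of $\Gamma$. An {\it IRP} is an invariant random partition of $V$ into infinitely many infinite parts, such that every part is connected and is adjacent to only finitely many other parts. In a {\it rough IRP} we only ask for an $r$ such that every part is connected when steps of length at most $r$ are allowed.

Benjamini and Timár asked which Cayley graphs admit an IRP, allowing both notions of connectedness. With Gaboriau and Tessera they observed that there is none if the first $\ell^2$-Betti number of $\Gamma$ is positive.

The {\it density} of an invariant set $X\subset V$ is $\dens X:=\P(o\in X)$. We say that $G$ has {\it sparse connected sets} if it has invariant, almost surely nonempty and connected sets of arbitrarily small density. This is also called the sparse unique infinite cluster property; see \cite{HP,GR,PR}. It turns out to be the exact condition.

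\begin{theorem}\label{t.main}
For every Cayley graph $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has an IRP;
\item[(ii)] $G$ has a rough IRP;
\item[(iii)] $G$ has sparse connected sets.
\end{enumerate}
If $\Gamma$ is amenable, then they hold exactly when $\Gamma$ is not virtually cyclic.
\end{theorem}

Condition (iii) does not depend on the generating set, so neither does (i). Hutchcroft and Pete proved that infinite Kazhdan groups satisfy (iii), and that (iii) implies cost $1$ (see the proof of the main theorem of \cite{HP}, and Proposition 2.1 there). Thus we get:

\begin{corollary}
Every Cayley graph of an infinite Kazhdan group, for instance of $SL_3(\Z)$, has an IRP. A group of cost greater than $1$ has no rough IRP.
\end{corollary}

The second statement contains the $\ell^2$-Betti number obstruction, by Gaboriau's inequality \cite{Gab02}.

A variant raised in \cite{BT} asks for parts that are {\it indistinguishable} in the sense of Lyons and Schramm \cite{LS}: every invariant Borel property of pairs (part, partition) almost surely holds for all the parts or for none. The closest earlier construction we know of is due to Timár \cite{Tim}. He partitioned $\mathbb R^d$, $d\ge3$, invariantly into indistinguishable connected pieces whose adjacency graph is the $3$-regular tree $\T_3$. For nonamenable Cayley graphs we prove the following.

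\begin{theorem}\label{t.tree}
Let $G$ be nonamenable and have sparse connected sets.
\begin{enumerate}
\item[(a)] Every infinite locally finite tree is the adjacency graph of an IRP of $G$.
\item[(b)] Let $q\ge2$. There is an IRP of $G$ with indistinguishable parts and adjacency graph $\T_q$ if and only if $\Gamma$ is not a Kazhdan group.
\end{enumerate}
\end{theorem}

We do not decide whether cost $1$ implies (iii) for one-ended groups. Nor do we settle the indistinguishable variant, with an arbitrary adjacency graph, for Kazhdan groups or for amenable groups of superpolynomial growth.

Two examples show where the difficulty lies.

\begin{example}
The cosets of an infinite, finitely generated normal subgroup of infinite index form a rough IRP. This gives nothing for groups such as $SL_3(\Z)$ or the Grigorchuk group, which have no such subgroups.
\end{example}

\begin{example}
Let $X$ be a Bernoulli site percolation of density $1/2$, and partition $V$ according to the distance from $X$. On every Cayley graph this gives infinitely many infinite parts, each with at most two neighbors. Only connectedness fails.
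\end{example}

We end with some conventions. All random objects below are {\it jointly} invariant. We freely add independent i.i.d.\ labels to the vertices, and use them for every choice from a finite set. The degree of $G$ is $\Delta$, the $r$-neighborhood of $X$ is $B_r(X)$, and $b_r:=|B_r(o)|$. Thus $\dens B_r(X)\le b_r\dens X$.

\section{Routings and sparse connected sets}\label{s.routing}

We use the Mass Transport Principle (MTP; see Chapter 8 of \cite{LP}), often in the following standard form.

\begin{lemma}\label{l.mtp}
Consider an invariant family of disjoint infinite vertex sets and an invariant set $X$. Almost surely no member of the family has a finite nonempty intersection with $X$.
\end{lemma}

\begin{proof}
Let each vertex of such a member divide unit mass equally over the intersection. No vertex sends more than $1$, while the vertices of the intersection receive infinite mass.
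\end{proof}

\begin{definition}
A {\it routing} is a partially defined map $p$ on $V$, without cycles, that sends vertices to neighbors. We write $\Route_p(x)$ for the finite or infinite path $x,p(x),p^2(x),\dots$, and $\Past_p(x):=\{y:x\in\Route_p(y)\}$. A {\it routing towards} a nonempty set $A$ sends each $x\notin A$ to a neighbor that is closer to $A$, and is undefined on $A$.
\end{definition}

\begin{lemma}\label{l.routes}
In an invariant routing towards $A$ all pasts are finite. For an invariant set $X$ and any $r$, the union of the routes starting in $X$ has density at most $b_r\dens X+\P(d(o,A)\ge r)$.
\end{lemma}

\begin{proof}
The pasts of the vertices of $A$ partition $V$, and each meets $A$ once. So they are finite by Lemma \ref{l.mtp}. A vertex on a route from $X$ is either in $B_r(X)$, or it equals $p^r(w)$ for some $w$ with $d(w,A)\ge r$. By the MTP, vertices of the second kind have density at most $\P(d(o,A)\ge r)$.
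\end{proof}

The implication (i)$\Rightarrow$(ii) of Theorem \ref{t.main} is trivial. The next one adapts Gaboriau's argument for groups with a finitely generated normal subgroup \cite{Gab00}.

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Take a rough IRP with step length $r$, and fix $R$. Only finitely many parts $P'$ are within distance $R$ of a given part $P$. So the union of those sets $P\cap B_R(P')$ that are finite is a finite subset of $P$, and by Lemma \ref{l.mtp} it is empty. Hence two parts at distance $R$ come within distance $R$ of each other infinitely often.

Select each part independently with probability $\epsilon$; almost surely some part is selected. Take the $r$-neighborhoods of the selected parts, each of which is connected. Add every ball $B_R(x)$, $R\ge1$, independently with probability $\epsilon2^{-R}/b_R$. The union has density at most $\epsilon(b_r+1)$, and almost surely one of its components contains all the selected parts. This component is an invariant connected set.
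\end{proof}

\section{High level overview}

Let $T$ be a locally finite tree. A {\it height function} is a map $h:V\to T$ that sends neighbors to equal or adjacent vertices. Its {\it levels} are the sets $\{h=k\}$, and its {\it clusters} are the connected components of the levels. A random height function is {\it bounded} if its values lie in a deterministic finite subtree. If an invariant height function takes infinitely many values and has connected levels, then its nonempty levels form an IRP. They are infinite by Lemma \ref{l.mtp}.

We obtain such a function as a limit of bounded ones. Each step connects one level $k$, or creates a new one, by giving the value $k$ to a sparse set $D$. This may disconnect the other levels. We accept this and reconnect them later by much sparser changes. Each level is treated infinitely often, and by the Borel--Cantelli lemma the connections eventually survive.

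The main issue is that $D$ must be surrounded by all the values between $k$ and the old values of $h$. These intermediate layers may consist of small clusters, since spheres in a Cayley graph can be badly disconnected. The set $D$ may also cut old clusters into finite pieces. Finite clusters cannot be reconnected by arbitrarily sparse changes, so each step has to leave all clusters infinite.

Section \ref{s.insert} gives a deterministic procedure for this. We then need a reason why it changes few values. In the nonamenable case, each cluster will contain an expanding subgraph, which no sparse set can destroy (Section \ref{s.cores}). In the amenable case such subgraphs do not exist. There the clusters will be spanned by one-ended trees, and $D$ will mostly avoid their heavy branches (Section \ref{s.tame}).

\section{Inserting a set into a level}\label{s.insert}

Fix a height function $h$, a vertex $k\in T$ and a set $D\subset V$. Put $\rho(x):=d_T(k,h(x))$, and assume $\rho\le M$ for some integer $M\ge1$.

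Any $1$-Lipschitz integer function $\rho'$ with $0\le\rho'\le\rho$ defines a new height function: let $h'(x)$ be the vertex at distance $\rho'(x)$ from $k$ on the geodesic from $k$ to $h(x)$. Indeed, for neighbors $x,y$ the vertices $h'(x),h'(y)$ lie on one geodesic starting at $k$, so their distance is $|\rho'(x)-\rho'(y)|$. In particular $h'$ and $\rho'$ have the same clusters.

We define sets $S_0\subset L_0\subset S_1\subset\dots\subset S_M=L_M=V$, starting with $S_0:=D\cup\{\rho=0\}$. At step $i<M$ we need a routing $q_i$ inside $\{\rho>i\}$, such that every route there reaches $\{\rho=i+1\}$ and then stays in that set. It may depend on $S_i$. Put
\begin{align*}
L_i&:=S_i\cup\{x:\rho(x)>i\text{ and the $q_i$-route of $x$ meets }S_i\},\\
S_{i+1}&:=L_i\cup\{\rho\le i+1\}\cup\bigcup_{u\in B_1(L_i)\setminus L_i}\Route_{q_i}(u).
\end{align*}
Let $\rho'(x):=\min\{i:x\in L_i\}$. Since $B_1(L_i)\subset L_{i+1}$ and $\{\rho\le i\}\subset L_i$, this function is $1$-Lipschitz and at most $\rho$. We say that the corresponding $h'$ is obtained by {\it inserting $D$ into level $k$}.

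To track the changes, put $Y_i:=S_i\cap\{\rho>i\}$ and $X_i:=L_i\cap\{\rho>i\}$. Write $P_i:=\Past_{q_i}$. Let $Q_i(u)$ be the $q_i$-route of $u$ up to and including its first vertex with $\rho\le i+1$. Set-valued maps like these act on sets by taking unions, and so they can be composed.

\begin{lemma}\label{l.insert}
\begin{enumerate}
\item[(a)] We have $\{h'=k\}=L_0$, and every vertex of $L_0$ is joined to $S_0$ inside $L_0$ by following $q_0$.
\item[(b)] Let $\rho'(x)=i+1$. The path from $x$ that follows $q_{i+1}$ until it is in $S_{i+1}$, and follows $q_i$ from then on, stays in the $h'$-cluster of $x$.
\item[(c)] We have $h'=h$ outside $X_0\cup\dots\cup X_{M-1}$, and
\[Y_0\subset D,\qquad X_i=P_i(Y_i),\qquad Y_{i+1}\subset Q_i(B_1(X_i)).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), the path stays in $L_{i+1}$ until its first vertex $y$ in $S_{i+1}$. Up to and including $y$ it avoids $L_i$, because $x\notin L_i$ and $B_1(L_i)\subset S_{i+1}$. As $y\notin L_i$, the $q_i$-route of $y$ avoids $S_i$, and hence avoids $L_i$. This route stays in $S_{i+1}$, since either $\rho(y)=i+1$, or $y$ is on one of the routes included in $S_{i+1}$.

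In (c) only the last inclusion needs an argument. A vertex of $Y_{i+1}$ is either in $X_i$, or in $Q_i(u)$ for some $u\in B_1(L_i)$ with $\rho(u)\ge i+2$. A neighbor of such a $u$ in $L_i$ has $\rho>i$, so it belongs to $X_i$.
\end{proof}

\section{Cores}\label{s.cores}

In this section $G$ is nonamenable and has sparse connected sets. A graph is {\it $\kappa$-expanding} if every finite vertex set $F$ in it has at least $\kappa|F|$ boundary edges.

We use the pruning procedure of Benjamini, Lyons and Schramm \cite{BLS}. To {\it prune} an invariant subgraph at $\theta>0$, repeatedly delete finite sets $F$ that have fewer than $\theta|F|$ edges to the rest of the remaining graph. To do this invariantly, run through a sequence of radii that contains each positive integer infinitely often. At a step with radius $\ell$, take fresh labels. For every $x$ whose label is the largest in $B_{2\ell+1}(x)$, delete one such set inside $B_\ell(x)$, if there is any. Sets deleted in the same step are disjoint and nonadjacent. Every ball eventually stops changing and is inspected infinitely often. So what remains in the limit is $\theta$-expanding, though possibly empty.

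\begin{lemma}\label{l.prune}
\begin{enumerate}
\item[(a)] Let $H$ be an invariant $\kappa$-expanding subgraph and $X$ an invariant set. Removing $X$ from $H$ and then pruning at $\kappa/3$ removes a set of density at most $(1+3\Delta/\kappa)\dens X$.
\item[(b)] Every ergodic invariant nonempty connected set $D$ contains an invariant nonempty set that spans a $\theta$-expanding graph, for some $\theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the edges of $H$ between removed and remaining vertices. At the start, their expected number per vertex of $G$ is at most $\Delta\dens X$. A deleted set $F$ has fewer than $\kappa|F|/3$ edges to remaining vertices, and hence more than $2\kappa|F|/3$ edges to vertices removed earlier. By the MTP, each step lowers the expected number above by at least $\kappa/3$ times the density deleted in that step. The bound follows.

(b) Otherwise, by ergodicity, pruning at any $\theta$ almost surely deletes all of $D$. The deleted sets partition $D$ into finite classes, with at most $\theta$ edges per vertex of $G$ between different classes, in expectation. Fix a routing towards $D$, and add each vertex to the class in which its route ends. The classes stay finite by Lemma \ref{l.routes}. For neighbors $x,y$, the ends of their routes are joined by a finite path in $D$ that does not depend on $\theta$. So the probability that $x$ and $y$ are in different classes tends to $0$ with $\theta$. By the MTP, some classes then have arbitrarily small ratio of boundary to volume, contradicting nonamenability.
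\end{proof}

\begin{definition}
A {\it $\kappa$-core} of an invariant height function $h$ is an invariant set $K$ that is $\kappa$-expanding when we keep only the edges of $G$ that join vertices of $K$ with equal values. We call $h$ {\it anchored} if it is bounded and, for some $\kappa>0$, it has a $\kappa$-core that meets every cluster.
\end{definition}

Constant functions are anchored, with $K=V$. The next lemma is stated for sequences because Section \ref{s.second} needs this form. We call random variables $\xi_n\in[0,\infty]$ {\it tight} if $\lim_{r\to\infty}\limsup_n\P(\xi_n>r)=0$.

\begin{lemma}\label{l.repair}
Fix $\kappa>0$, a finite subtree $W\subset T$ and $k\in W$. Let $h_n$ be invariant height functions with values in $W$ and with $\kappa$-cores $K_n$. Assume that the following two sequences are tight: the distance from $o$ to $\{d_T(k,h_n)\le1\}$, and the distance from $o$ to $K_n$ inside the cluster of $o$. Then there are anchored $h'_n$ with $\P(h'_n(o)\ne h_n(o))\to0$, such that $\{h'_n=k\}$ is almost surely nonempty and connected.
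\end{lemma}

\begin{proof}
We drop the index $n$; all limits are as $n\to\infty$. The invariant event $\{\rho\le1\}=\emptyset$ has probability tending to $0$. On this event put $h'\equiv k$, and from now on condition on its complement.

Let $Z$ be the union of the clusters that miss $K$ and of an independent Bernoulli percolation of density $1/n$. Then $\dens Z\to0$. Clusters that meet $K$ are infinite, so $Z$ meets every cluster. Take an independent ergodic connected set $D^0$ of density at most $\delta$; one exists by (iii) and ergodic decomposition. Let $D$ consist of $D^0$ and the routes from $Z$ towards $D^0$. By Lemma \ref{l.routes}, $\limsup\dens D\le\delta$. Letting $\delta$ tend to $0$ slowly with $n$, we get $\dens D\to0$. The set $D$ is connected and meets every cluster, so $S_0$ is connected. Let $K^0\subset D^0$ be given by Lemma \ref{l.prune}(b).

Insert $D$ into level $k$ with the following routings. On $\{\rho\ge i+2\}$, let $q_i$ be a routing towards $\{\rho\le i+1\}$. Obtain $K^{i+1}$ from $K\cap\{\rho=i+1\}$ by removing $Y_i$ and pruning at $\kappa/3$. Inside each cluster of $\{\rho=i+1\}$, let $q_i$ be a routing towards $K^{i+1}\cup Y_i$ in the graph metric of that cluster. This makes sense because the cluster meets $D$, and hence $Y_i$.

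By Lemma \ref{l.insert}(a), the level $\{h'=k\}$ is connected, and it contains $K^0$. The vertices of $K^{i+1}$ are ends of routes and are not in $S_i$. So they are not in $L_i$, and $h'=h$ on them. The path in Lemma \ref{l.insert}(b) avoids $Y_i$, so it ends in $K^{i+1}$. Hence $K^0\cup\dots\cup K^M$ is a core of $h'$ that meets every cluster.

It remains to show that $\dens X_i\to0$ for each $i$. We know that $\dens Y_0\to0$. Suppose that $\dens Y_i\to0$. By Lemma \ref{l.prune}(a), the set $N:=Y_i\cup\big((K\cap\{\rho=i+1\})\setminus K^{i+1}\big)$ also has density tending to $0$. Given $\epsilon>0$, tightness gives $r$ and then $r'$ such that, for large $n$, the following hold together with probability at least $1-\epsilon$:
\begin{itemize}
\item $o$ is within distance $r$ of $\{\rho\le1\}$;
\item each vertex of $B_r(o)$ is within distance $r'$ of $K$ inside its cluster;
\item $B_{r+r'}(o)$ misses $N$.
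\end{itemize}
On this event the $q_i$-route of $o$ has at most $r+r'$ steps and avoids $Y_i$. Thus $\dens X_i\to0$. Lemmas \ref{l.insert}(c) and \ref{l.routes} now give $\dens Y_{i+1}\to0$, which completes the induction.
\end{proof}

\section{Tame forests}\label{s.tame}

In this section $\Gamma$ is amenable and not virtually nilpotent, and $T$ is the ray $\{0,1,2,\dots\}$. By Gromov's theorem \cite{Gro}, in the form proved in \cite{DW}, we have $b_r/r^d\to\infty$ for every $d$. Put $\nu_n:=b_{2^n}$. Then $\nu_{n+1}\le\nu_n^2$, and for every $a>0$,
\begin{equation}\label{e.growth}
\sum_{j\ge n}2^{j+3}\nu_j^{-a}\le\nu_n^{-a/2}\qquad\text{for all large }n.
\end{equation}
A random variable $\xi$ has a {\it polynomial tail} if $\P(\xi>t)\le t^{-c}$ for some $c>0$ and all large $t$. Since $\nu_{n+1}\le\nu_n^2$, it is enough to check this along $t=\nu_n^8$.

\begin{definition}
Let $\Phi$ assign to each vertex $v$, invariantly, a finite set containing $v$. We call $\Phi$ {\it tame} if there is a $c>0$ such that for all large $t$ there is an invariant set $E_t$ with the following properties: $\dens E_t\le t^{-c}$; $|\Phi(v)|\le t$ for $v\notin E_t$; and every vertex belongs to $\Phi(v)$ for at most $t$ vertices $v\notin E_t$.
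\end{definition}

The map $B_1$ is tame. A map contained in a tame map is tame. If $\Phi$ is tame, then $|\Phi(o)|$ has a polynomial tail.

\begin{lemma}\label{l.tame}
\begin{enumerate}
\item[(a)] Compositions and finite unions of tame maps are tame.
\item[(b)] Let $\Phi(v)$ be the past of $v$ in a routing, or the class of $v$ in a partition. If $|\Phi(o)|$ has a polynomial tail, then $\Phi$ is tame.
\item[(c)] If $u\in\Phi(v)$ is a symmetric relation and $\E|\Phi(o)|^2<\infty$, then $\Phi$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Phi,\Psi$ be tame with a common $c\le1$, and put $s:=t^{c/4}$. For $\Psi\circ\Phi$, discard the vertices $v$ such that $v\in E^\Phi_s$ or $\Phi(v)$ meets $E^\Psi_{\sqrt t}$. By the MTP their density is at most $s^{-c}+st^{-c/2}$. For the other vertices both required counts are at most $s\sqrt t\le t$. A union of maps is contained in their composition.

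(b) Take $E_t:=\{v:|\Phi(v)|>t\}$. For a routing, note that the size of the past increases strictly along each route.

(c) Take $E_t:=\Phi(\{v:|\Phi(v)|>t\})$. By the MTP its density is at most $\E|\Phi(o)|^2/t$.
\end{proof}

\begin{lemma}\label{l.forest}
There is an invariant routing $\tau$ defined on all of $V$, together with an invariant rank function $V\to\{0,1,\dots\}$, with the following properties.
\begin{itemize}
\item Along each route the rank does not decrease, and it takes the value $n$ at most $2^{n+2}$ times.
\item For $n\ge1$, the vertices of rank $n$ have density at most $2^{n+3}/\nu_n$.
\item The past of a vertex of rank $n$ has at most $\nu_n^8$ vertices, and $\Past_\tau$ is tame.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N_0:=V$. For $n\ge1$, let $N_n$ be an invariant maximal set with pairwise distances greater than $2^{n+1}$, chosen greedily using the labels. Then $\dens N_n\le1/\nu_n$, and every vertex is within distance $2^{n+1}$ of $N_n$. Let $\tau_n$ be a routing towards $N_{n+1}$, and let $H_n$ be the union of its routes from $N_n$. For $n\ge1$ we have $\dens H_n\le2^{n+3}/\nu_n$, which is summable. So we can define the rank of $x$ as the largest $n$ with $x\in H_n$. For this $n$ put $\tau(x):=\tau_n(x)$, which is defined because $N_{n+1}\subset H_{n+1}$.

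Such a step stays in $H_n$ and decreases the distance to $N_{n+1}$. This gives the first property. It follows that the past of a vertex of rank $n$ lies within distance $2^{n+3}$ of it, so it has at most $\nu_{n+3}\le\nu_n^8$ vertices. Tameness follows from (\ref{e.growth}) and Lemma \ref{l.tame}(b).
\end{proof}

\begin{definition}
An invariant height function $h:V\to\{0,\dots,m\}$ is {\it $m$-tame} if there are two invariant routings as follows:
\begin{enumerate}
\item[(T1)] a routing $f$, defined everywhere, such that $h\circ f=h$ and $\Past_f$ is tame;
\item[(T2)] a routing $p$, defined exactly on $\{h<m\}$, such that $\Route_p$ and $\Past_p$ are tame.
\end{enumerate}
\end{definition}

By (T1) all clusters are infinite. By (T2) every $p$-route is finite and ends in $\{h=m\}$, so this level is nonempty. The zero function is $0$-tame, with $f=\tau$. We first show how to add a level.

\begin{lemma}\label{l.new}
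If $h$ is $m$-tame and $\epsilon>0$, then there is an $(m+1)$-tame $h'$ with $\P(h'(o)\ne h(o))\le\epsilon$.
\end{lemma}

\begin{proof}
Take $k=M=m+1$, so that $\rho=m+1-h$. Let $q_i$ equal $p$ on $\{\rho\ge i+2\}$ and $f$ on $\{\rho=i+1\}$. The maps $P_i\subset\Past_p\circ\Past_f$ and $Q_i\subset\Route_p$ are tame. Define
\begin{equation}\label{e.influence}
I_0:=P_0,\qquad I_{i+1}:=P_{i+1}\circ Q_i\circ B_1\circ I_i,\qquad I:=I_{M-1}.
\end{equation}
By Lemma \ref{l.insert}(c), inserting any set $D$ gives $X_i\subset I_i(D)$, so it changes $h$ only inside $I(D)$. The map $I$ is tame, so $\P(|I(o)|>t)\le t^{-c}$ for some $c>0$ and all large $t$.

Take $\tau$ from Lemma \ref{l.forest}, independently of everything so far, and a large $n_0$. Call a vertex $x$ of rank $n$ {\it bad} if $n<n_0$ or $|I(x)|>\nu_n^{1/2}$. Let $D$ be the set of vertices whose $\tau$-route contains no bad vertex, and insert $D$ into level $k$. By the MTP,
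\[\dens I(D)\le\E\big[|I(o)|\,\1_{o\in D}\big]\le\sum_{n\ge n_0}2^{n+3}\nu_n^{-1/2},\]
which is at most $\epsilon$ if $n_0$ is large.

For (T1), note that $S_0=D$ is closed under $\tau$. Let $f':=\tau$ on $S_0$, and $f':=q_i$ on $S_{i+1}\setminus S_i$. By Lemma \ref{l.insert}, $f'$ preserves $h'$. Each $f'$-route follows $q_{i+1}$ and then $q_i$ for some $i$, or it follows $q_0$ and then $\tau$; the first portion may be trivial. So $f'$ is a routing, and $\Past_{f'}$ is contained in a finite union of compositions of the tame maps $P_i$ and $\Past_\tau$.

For (T2), let $p'$ be the restriction of $\tau$ to $\{h'<m+1\}$. Then $\Past_{p'}$ is tame. By independence and (\ref{e.growth}), for large $n$ the $\tau$-route of $o$ has a bad vertex of rank at least $n$ with probability at most
\[\sum_{j\ge n}2^{j+2}\nu_j^{-c/2}\le\nu_n^{-c/4}.\]
So the route of each $x\notin D$ has a last bad vertex. Let $C(x)$ be the $\tau$-past of that vertex, and let $C(x):=\{x\}$ for $x\in D$. These sets partition $V$. By the last estimate and Lemma \ref{l.forest}, $|C(o)|$ has a polynomial tail. Since $h'=m+1$ on $D$, we have $\Route_{p'}\subset B_1\circ C$, which is tame.
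\end{proof}

Next we connect a level. We use the Burton--Keane argument, in this form: on an amenable Cayley graph, an invariant percolation almost surely has no component with three or more ends (\cite{BK}; see also \cite{BLPS,LP}).

\begin{lemma}\label{l.connect}
If $h$ is $m$-tame, $k\le m$ and $\epsilon>0$, then there is an $m$-tame $h'$ with $\P(h'(o)\ne h(o))\le2\epsilon$, such that $\{h'=k\}$ is connected or empty.
\end{lemma}

\begin{proof}
If $\{h=k\}$ is empty we change nothing. Otherwise let $q_i$ be a routing towards $\{\rho\le i+1\}$ on $\{\rho\ge i+2\}$, and let it equal $f$ on $\{\rho=i+1\}$. Define $I$ by (\ref{e.influence}). Its values are finite by Lemma \ref{l.routes}, though it need not be tame.

For $v\in\{h=k\}$ and $r\ge1$, let $R=R(v,r)$ be the least radius with $I(B_{2r}(v))\subset B_R(v)$. We call $B_R(v)$ the {\it large ball} of the pair $(v,r)$. In each of two independent rounds, select every pair independently with probability
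\[\pi(v,r):=\epsilon\,2^{-r-R}\,b_R^{-3}.\]
Let $D$ be the union of the balls $B_r(v)$ over the selected pairs, and insert $D$ into level $k$.

Let $J(x)$ consist of $x$ and all the selected large balls that contain $x$. Given $h$ and the routings, the total size of the selected large balls containing $o$ is a sum of independent variables. Its mean and its variance are at most $2\sum_{r,R\ge1}b_R\cdot b_R^2\cdot\epsilon2^{-r-R}b_R^{-3}=2\epsilon$. Thus $\P(h'(o)\ne h(o))\le2\epsilon$, and $J$ is tame by Lemma \ref{l.tame}(c).

{\it Connectedness.} Let $S$ be the union of $\{h=k\}$ and the balls $B_r(v)$ from the first round. All components of $S$ are infinite. If there were at least three, adding one more ball would create a component with at least three ends. Since each $\pi(v,r)$ is positive, $S$ itself would have such a component with positive probability. So $S$ has at most two components. Suppose it has two, $C$ and $C'$. For some $r$ and $n$ there is a $v\in C\cap\{h=k\}$ such that $B_r(v)$ meets $C'$ and $\pi(v,r)\ge1/n$. By Lemma \ref{l.mtp} there are then infinitely many such $v$, so the second round joins $C$ to $C'$. Hence $S_0$ is connected, and so is $\{h'=k\}$.

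{\it Property (T1).} Let $f':=f$ on $\{h=k\}$. On the rest of $S_0$, let $f'$ be a routing towards $\{h=k\}$ in the graph metric of $S_0$. Let $f':=q_i$ on $S_{i+1}\setminus S_i$. By Lemma \ref{l.insert}, this is a routing that preserves $h'$. We claim that every $f'$-route is either an $f$-route, or a path inside one selected large ball followed by the $f$-route of the last vertex of that path.

Let $\rho'(x)=i+1$, and let $y$ be the first vertex of the route of $x$ in $S_{i+1}$. If $\rho(y)=i+1$, then $y=x$ and the route is an $f$-route. Otherwise $y\in Y_{i+1}$, so $y\in Q_i(u)$ for some $u\in B_1(I_i(z))$ with $z\in D$. The route runs in $P_{i+1}(y)$ up to $y$, continues to the end of $Q_i(u)$, and then follows $f$. The first two portions lie in $I(z)$.

Now let $\rho'(x)=0$ and $h(x)\ne k$. The route runs in $P_0(y)$ up to a vertex $y$ of a selected ball $B_r(v)$. It then reaches $\{h=k\}$ in at most $r$ steps. Up to that point it lies in $I(B_{2r}(v))$. This proves the claim, and the claim shows that $\Past_{f'}\subset J\circ\Past_f$ is tame.

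{\it Property (T2).} If $k=m$, the level $m$ has only grown, and we restrict $p$. If $k<m$, then $\{h'=m\}\subset\{h=m\}$; call the vertices in the difference {\it lost}. Extend $p$ to $p'$ by using $f$ on the lost vertices. Then $\Past_{p'}\subset\Past_p\circ\Past_f$. Put $i:=m-k-1$. Each lost vertex $w$ lies in $X_i$, hence in some $I_i(z)$ with $z\in D$, and this set contains the whole $f$-past of $w$. So all lost vertices on the $f$-route of a vertex $x$ belong to $J(x)$. Hence $\Route_{p'}\subset B_1\circ J\circ\Route_p$ is tame.
\end{proof}

\section{The main construction}\label{s.main}

Suppose that bounded invariant height functions $h_0,h_1,\dots$ are built one after the other. Suppose also that once $h_{n-1}$ is known, we can make $\epsilon_n:=\P(h_n(o)\ne h_{n-1}(o))$ as small as we wish.

\begin{lemma}\label{l.limit}
If the $\epsilon_n$ are chosen small enough, then $h_n$ almost surely stabilizes at every vertex. The limit $h_\infty$ is an invariant height function, and almost surely the following hold for all large $n$:
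\begin{itemize}
\item every value of $h_n$ is a value of $h_\infty$;
\item any two vertices of $B_n(o)$ in the same cluster of $h_n$ are in the same cluster of $h_\infty$.
\end{itemize}
In particular, if $\{h_n=k\}$ is connected or empty for infinitely many $n$, then so is $\{h_\infty=k\}$.
\end{lemma}

\begin{proof}
Choose $r_n\ge n$ such that, with probability at least $1-2^{-n}$, the ball $B_{r_n}(o)$ contains a vertex of each nonempty level of $h_n$, and contains paths that witness all the connections in question. Require $\epsilon_j\le2^{-j}/b_{r_n}$ for all $j>n$. Then with probability at least $1-2^{-n}$ no value in $B_{r_n}(o)$ changes after step $n$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.tree}(a)]
Let $T$ be the given tree. Start from any anchored $h_0$, for example a constant. Let $k_1,k_2,\dots$ list each vertex of $T$ infinitely often. Consider the invariant event that $h_{n-1}$ takes a value within distance $1$ of $k_n$. Conditioned on this event, apply Lemma \ref{l.repair} with $k=k_n$ to the constant sequence $h_{n-1}$, and let $h_n$ be a sufficiently late term of the resulting sequence. Off this event put $h_n:=h_{n-1}$. Then $h_n$ is anchored.

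By Lemma \ref{l.limit}, all nonempty levels of $h_\infty$ are connected. Suppose that $k'$ is a value of $h_\infty$ and that $k$ is adjacent to $k'$. Then $k'$ is a value of $h_n$ for all large $n$. So $k$ is a value of $h_n$ for infinitely many $n$, and hence of $h_\infty$. Thus $h_\infty$ is onto. The adjacency graph of its levels is a connected spanning subgraph of $T$, so it is $T$.
\end{proof}

Note for later use that $\sum_n\epsilon_n$ can be made arbitrarily small in this proof.

\begin{proof}[Proof of Theorem \ref{t.main}]
We proved (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Section \ref{s.routing}. For nonamenable $G$, Theorem \ref{t.tree}(a) gives (iii)$\Rightarrow$(i). For amenable $\Gamma$ there are three cases.

{\it $\Gamma$ is not virtually nilpotent.} Start from $h_0\equiv0$ and alternate between Lemmas \ref{l.new} and \ref{l.connect}, treating each $k$ infinitely often. By Lemma \ref{l.limit}, $h_\infty$ is unbounded and its nonempty levels are connected. So (i) holds.

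{\it $\Gamma$ is virtually nilpotent but not virtually cyclic.} There are a nilpotent subgroup $N$ of finite index and a surjection $\phi:N\to\Z$ whose kernel $H$ is infinite and finitely generated. Extend $\phi$ to a Lipschitz function on $V$ by $\phi(xt):=\phi(x)$, for $x\in N$ and $t$ in a fixed transversal. Let $F$ be a finite connected set containing $o$ and generators of $H$. Then $HF$ is connected, and $\phi$ is bounded on it. Choose $a\in N$ with $\phi(a)$ so large that the sets $C_j:=a^jHF$, $j\in\Z$, are disjoint.

Assign each vertex to the nearest $C_j$, breaking ties in favor of the smallest $j$. The resulting parts are infinite and connected. Every vertex is within bounded distance of $\bigcup_jC_j$. So $|\phi-j\phi(a)|$ is bounded on the $j$th part, uniformly in $j$, and each part has finitely many neighbors. The partition is preserved by the finite index subgroup $H\langle a\rangle$. A uniform choice among its finitely many translates is therefore an IRP.

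{\it $\Gamma$ is virtually cyclic.} Let $F$ be a finite set that separates the two ends of $G$. A nonempty invariant set is stationary under an infinite cyclic subgroup of finite index, so it accumulates at both ends. If it is connected, it meets $F$, and so its density is at least $1/|F|$. Thus (iii) fails, and with it (i) and (ii).
\end{proof}

\section{Indistinguishable parts and the second construction}\label{s.second}

We now prove Theorem \ref{t.tree}(b). Let $T=\T_q$.

Suppose first that $\Gamma$ is Kazhdan, and take an IRP with adjacency graph $T$. The expected distance in $T$ between the parts of $o$ and $x$ is a conditionally negative definite function of $x$. So it is bounded by some $C$ (see \cite{BHV}). The group acts unitarily on the $L^2$ space of pairs (partition, part), with counting measure on the parts. Let $\xi$ be the indicator of the parts within distance $2C$ of the part of $o$. By Markov's inequality, $\langle\xi,\gamma\xi\rangle\ge1/2$ for all $\gamma\in\Gamma$. So the vector of least norm in the closed convex hull of $\Gamma\xi$ is nonzero and invariant. It is a square summable weight on the parts. For some $t>0$, with positive probability, a finite nonzero number of parts have weight greater than $t$. Thus the parts are distinguishable.

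From now on $\Gamma$ is not Kazhdan. Let $\Omega$ be the compact space of height functions $V\to T$ modulo automorphisms of $T$. Let $\mathcal M$ be the weak closure of the laws on $\Omega$ of the anchored height functions. We show that a generic $\mu\in\mathcal M$, in the sense of Baire category, gives the required IRP.

For each $n$, the event that the cluster of $o$ has at most $n$ vertices is clopen. So all clusters are infinite under every $\mu\in\mathcal M$. The following events are open: ``$h(x)\ne h(y)$, or $x$ and $y$ are in the same cluster'', and ``every vertex of $T$ within distance $n$ of $h(o)$ is a value of $h$''. Hence the laws under which $h$ is onto and has connected levels form a $G_\delta$ set. This set is dense by the proof of Theorem \ref{t.tree}(a).

Let $\mathcal J$ be the $\sigma$-algebra of events in $\Omega$ that are unchanged when the root is moved within its cluster. If the levels are connected and $\mathcal J$ is trivial, then the levels are indistinguishable. For a clopen $A\subset\Omega$ put
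\[e(\mu,A):=\E\big|\mu(A\mid\mathcal J)-\mu(A)\big|.\]
Consider the walk from $o$ that picks a uniform neighbor and moves there only if it has the same value. The configuration seen from the walker is a stationary Markov chain with invariant $\sigma$-algebra $\mathcal J$ (see \cite{LS}). Let $F_n$ be the fraction of the first $n$ times at which this chain is in $A$. By the ergodic theorem and Jensen's inequality, $e(\mu,A)=\inf_n\E|F_n-\mu(A)|$. Each term is continuous in $\mu$, so $\{\mu:e(\mu,A)<\delta\}$ is open. There are countably many clopen sets, so Baire's theorem and the next lemma complete the proof.

\begin{lemma}
For every clopen $A$ and $\delta>0$, the set $\{\mu\in\mathcal M:e(\mu,A)<\delta\}$ is dense in $\mathcal M$.
\end{lemma}

\begin{proof}
Fix an anchored $h$ with values in a finite subtree $W_0$, a small $\eta>0$, and any $r$ so large that $A$ depends only on $B_r(o)$. We find $\mu\in\mathcal M$ with $e(\mu,A)=O(\eta)$ that is within $O(\eta)$ of the law of $h$ on $B_r(o)$, in total variation and modulo automorphisms of $T$. The implied constants are absolute.

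{\it Spreading out the value at $o$.} The amenable group $BS(1,q-1)$ acts transitively on its Bass--Serre tree $T$; for $q=3$ this action is also used in \cite{Tim}. Let $U$ be uniform on a right F\o lner set of this group, such that the laws of $Uw$, $w\in W_0$, are within $\eta$ of each other. Fix $k\in T$.

Run the proof of Theorem \ref{t.tree}(a) from $h$ with very small changes. At a late enough stage, the function takes all the finitely many possible values of $U^{-1}k$ with probability close to $1$. Condition on this invariant event. Then approximate the joint law of the function and its core by a finite mixture of its ergodic components. We get an anchored $\tilde h$ whose law on $B_r(o)$ is within $\eta$ of that of $h$. Take $U$ independent of $\tilde h$. Then $U\tilde h$ is a mixture, with some weights $\lambda_a$, of finitely many ergodic anchored functions $h^a$. Each $h^a$ takes the value $k$ almost surely and has a $\kappa$-core $K^a$ that meets all its clusters. We realize the pairs $(h^a,K^a)$ in one ergodic joining.

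{\it Pasting.} We follow Connes--Weiss \cite{CW} and Glasner--Weiss \cite{GW}. As $\Gamma$ is not Kazhdan, it has an orthogonal representation with almost invariant vectors and without nonzero finite dimensional subrepresentations \cite{BHV}. The associated Gaussian action is weakly mixing, and it gives invariant Gaussian fields whose correlations along edges tend to $1$. By discretizing these fields, we get weakly mixing labelings $\sigma_n$ with marginal $(\lambda_a)$ such that the set $Z_n$ of vertices with a differently labeled neighbor has density tending to $0$. Take $\sigma_n$ independent of the joining. Then $g_n(x):=h^{\sigma_n(x)}(x)$ is an ergodic process.

Put $\rho:=d_T(k,g_n)$, which is bounded by some $M$ not depending on $n$. Let $h_n(x)$ be the vertex at distance $\min\{\rho(x),d(x,Z_n)\}$ from $k$ on the geodesic to $g_n(x)$. This is a height function, and it equals $g_n$ outside $B_M(Z_n)$. For each $a$, remove $B_M(Z_n)$ from $K^a$, prune at $\kappa/3$, and keep the components on which $\sigma_n=a$. The union $K_n$ of the sets kept is a $\kappa/3$-core of $h_n$.

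By Lemma \ref{l.prune}(a), on any fixed ball the pair $(h_n,K_n)$ agrees with $(h^a,K^a)$ for $a=\sigma_n(o)$, with probability tending to $1$. So Lemma \ref{l.repair} applies. For a large $n$, run the proof of Theorem \ref{t.tree}(a) from the anchored function $h'_n$, and write $g:=g_n$. We get a height function $h_\infty$ with connected levels whose law $\mu$ is in $\mathcal M$. We can arrange that $h_\infty=g$ on $B_r(o)$ with probability at least $1-\eta$, and that the law of $g$ on $B_r(o)$ is within $\eta$ of that of $U\tilde h$. In particular $\mu$ is as close to the law of $h$ as required.

{\it The estimate.} Put $\psi:=\1_A-\P(\tilde h\in A)$, regarded as a function of the values on $B_r(o)$, and set it to $0$ where these do not come from a height function. Let $\mathcal I$ be the $\sigma$-algebra of $\Gamma$-invariant events of $(g,h_\infty)$. The levels of $h_\infty$ are connected, so on $\{h_\infty(o)=w\}$ every event of $\mathcal J$ agrees with an event of $\mathcal I$. Since $g$ is ergodic, it is independent of $\mathcal I$. Therefore
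\begin{align*}
e(\mu,A)&\le\sum_{w\in T}\E\Big|\E\big[\psi(h_\infty)\1_{h_\infty(o)=w}\,\big|\,\mathcal I\big]\Big|+O(\eta)\\
&\le\sum_{w\in T}\big|\E[\psi(g)\1_{g(o)=w}]\big|+O(\eta)
\le\sum_{w\in T}\big|\E[\psi(\tilde h)\1_{U\tilde h(o)=w}]\big|+O(\eta).
\end{align*}
Fix $w_0\in W_0$. We have $\tilde h(o)\in W_0$ with probability at least $1-\eta$. So, by the choice of $U$, replacing $U\tilde h(o)$ by $Uw_0$ changes the last sum by $O(\eta)$. After this replacement every term vanishes, because $U$ is independent of $\tilde h$ and $\E\psi(\tilde h)=0$.
\end{proof}

\end{document}
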